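\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qu}{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Polyhedral Gauss sums, and polytopes that do not multi-tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc G$ be the group generated by the signed permutations of coordinates and the integer translations of $\RR^d$. Malikiosis, Robins and Zhang proved that the polyhedral Gauss sum of a lattice polytope $P$ has the closed form $G_P(n)=\vol(P)G(n)^d$ whenever $P$ multi-tiles under $\mc G$. They asked whether the converse holds, and proved it for tetrahedra of volume $1/6$. We characterize, in every dimension, the lattice polytopes for which the closed form holds for all $n$, by a finite condition on their flags of faces. The converse turns out to be false for every $d\ge3$. For $d=3$ it fails for the tetrahedron with vertices $(0,0,0)$, $(7,7,7)$, $(4,2,1)$, $(-1,-4,-2)$. On the other hand, for $d=3$ the closed form forces $P$ to be scissors congruent to a cube, and it does force multi-tiling if the squared length of each primitive edge vector has at most one odd prime divisor.
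\end{abstract}
\maketitle

\section{Introduction}

We wish to know exactly when a quadratic Gauss sum over a lattice polytope has the same closed form as the sum over a cube, and how much symmetry this imposes on the polytope.

Throughout, $P\subset\RR^d$ is a $d$-dimensional convex polytope with vertices in $\ZZ^d$. The solid angle $\omega_P(x)$ is the fraction of a small ball centred at $x$ that lies in $P$, and $e(t)=e^{2\pi it}$. Malikiosis, Robins and Zhang \cite{MRZ} introduced the polyhedral Gauss sum $G_P(n)$ and compared it with the classical sum $G(n)$:
\[
G_P(n)=\sum_{x\in\ZZ^d}\omega_{nP}(x)\,e\Big(\frac{\norm x^2}{n}\Big),\qquad G(n)=\sum_{k\bmod n}e\Big(\frac{k^2}{n}\Big).
\]
Let $\mc W$ be the group of signed permutation matrices, and let $\mc G$ be generated by $\mc W$ and the integer translations. We say that $P$ \emph{multi-tiles} if $\sum_{g\in\mc G}1_P(gx)$ is constant almost everywhere. By \cite[Theorem 1.2]{MRZ}, such a polytope satisfies the \emph{Gauss sum formula}
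\begin{equation}\label{formula}
G_P(n)=\vol(P)\,G(n)^d
\end{equation}
for all $n$. In \cite[Section 3]{MRZ} it is asked whether the converse is true. It is shown there to hold for $d\le2$. By \cite[Theorem 1.3]{MRZ} it also holds for tetrahedra in $\RR^3$ of volume $1/6$, where the values $n\le4$ suffice.

We know of no later progress on this question. Polytopes satisfying \eqref{formula} for $n=1$ are called concrete (see \cite{MR}), and Garber and Pak \cite{GP} found concrete polytopes that do not multi-tile because their Dehn invariant is nonzero. Theorem \ref{positive} below shows that this obstruction is unavailable when \eqref{formula} holds for all $n$. Multi-tiling by lattice translations was characterized by Lev and Liu \cite{LL} through Hadwiger's functionals, which are signed sums over flags of faces. Our criterion has a similar shape.

To state it, put $\widehat P(\xi)=\int_Pe(-\scal{\xi,x})\,dx$, $\one=(1,\dots,1)$, and
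\[
X_1=\ZZ^d,\qquad X_2=\one+2\ZZ^d,\qquad S_X(N)=\sum_{\xi\in X,\ \norm\xi^2=N}\widehat P(\xi).
\]

\begin{defn}
A \emph{$k$-flag} $\Phi$ is a chain of faces $P=F_0\supset F_1\supset\dots\supset F_k$ with $\dim F_j=d-j$. Let $\eta_j$ be the outer unit normal of $F_j$ within $F_{j-1}$, and let $\vol(F_k)$ be the $(d-k)$-dimensional volume of $F_k$. For $y\in\RR^k$ we define
\[
H_k^X(y)=\sum_{\Phi}\vol(F_k)\sum_{\eps\in\{\pm1\}^k}\eps_1\cdots\eps_k\,1_X(\eps_1y_1\eta_1+\dots+\eps_ky_k\eta_k),
\]
where $\Phi$ runs over all $k$-flags of $P$.
\end{defn}

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] $P$ satisfies \eqref{formula} for all $n$.
\item[(b)] For each $m\in\{1,2\}$, there are infinitely many primes $p$ such that $P$ satisfies \eqref{formula} for $n=mp$.
\item[(c)] For each $m\in\{1,2\}$, we have $S_{X_m}(N)=0$ for all $N\ge1$.
\item[(d)] For each $m\in\{1,2\}$, we have $H_k^{X_m}\equiv0$ for all even $k$ with $2\le k<d$.
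\end{itemize}
If $d\le4$, then the case $m=2$ may be omitted from {\rm(b)}, {\rm(c)} and {\rm(d)}.
\end{thm}

We shall see that $H_k^X$ is supported on finitely many lattices and is periodic on each of them, so (d) is a finite condition. For $d=3$ it becomes very explicit. Given a facet $F$ and an edge $E$ of $F$, let $\nu$ be the primitive outer normal of $F$. Orient $E$ counterclockwise around $F$, as seen from outside, and write its edge vector as $\ell u$ with $u$ primitive and $\ell\ge1$. There is a vector $z\in\ZZ^3$ with $\nu\times z=u$, unique up to adding multiples of $\nu$. The \emph{type} of the flag $(F,E)$ is the triple
\[
(a,b,r),\qquad a=\norm u^2,\quad b=\norm\nu^2,\quad r=\scal{\nu,z}\bmod b.
\]
Let $\lambda_P(a,b,r)$ be the sum of the lattice lengths $\ell$ over all flags of this type.

\begin{thm}\label{three}
A lattice polytope $P\subset\RR^3$ satisfies \eqref{formula} for all $n$ if and only if
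\begin{equation}\label{balance}
\lambda_P(a,b,r)=\lambda_P(a,b,-r)\qquad\text{for all }a,b,r.
\end{equation}
\end{thm}

This gives two converse statements, with no restriction on the volume or the number of vertices.

\begin{thm}\label{positive}
Suppose that $P\subset\RR^3$ satisfies \eqref{formula} for infinitely many primes $n$.
\begin{itemize}
\item[(i)] The Dehn invariant of $P$ is zero, so $P$ is scissors congruent to a cube.
\item[(ii)] If $\norm u^2$ has at most one odd prime divisor for every primitive edge vector $u$ of $P$, then $P$ multi-tiles.
\end{itemize}
\end{thm}

The arithmetic hypothesis in (ii) cannot be removed. The question of \cite{MRZ} has a negative answer, even for tetrahedra.

\begin{thm}\label{counter}
For each integer $s\ge0$, the tetrahedron
\[
T_s=\conv\{0,\ (7+21s)\one,\ (4,2,1)+7s\one,\ -(1,4,2)-7s\one\},
\]
of volume $49(3s+1)/6$, satisfies \eqref{formula} for all $n$ but does not multi-tile. The same is true of $T_s\times[0,1]^{d-3}$ for every $d>3$.
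\end{thm}

Thus the Gauss sum formula characterizes multi-tiling precisely when $d\le2$.

\section{Preliminaries}

We begin with the standard Fourier criterion for multi-tiling.

\begin{lemma}\label{tiling}
$P$ multi-tiles if and only if $\sum_{w\in\mc W}\widehat P(w\xi)=0$ for all nonzero $\xi\in\ZZ^d$.
\end{lemma}

\begin{proof}
These sums are the Fourier coefficients of the $\ZZ^d$-periodic function $\sum_{g\in\mc G}1_P(gx)$.
\end{proof}

So multi-tiling requires cancellation on each orbit of $\mc W$, whereas condition (c) requires it only on certain unions of orbits. In particular, Theorem \ref{main} contains \cite[Theorem 1.2]{MRZ}.

For $y\in\RR^k$ put
\[
\rho_k(y)=\prod_{j=1}^k\frac{y_j}{y_j^2+\dots+y_k^2}\quad\text{if }y_k\ne0,\qquad\rho_k(y)=0\quad\text{if }y_k=0.
\]
This function is odd in each variable. The next formula is the combinatorial Stokes formula of Diaz, Le and Robins \cite{DLR}, specialized to lattice polytopes. We write $\xi\perp F$ if $\xi$ is orthogonal to the linear space parallel to $F$.

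\begin{lemma}\label{stokes}
For nonzero $\xi\in\ZZ^d$,
\[
\widehat P(\xi)=\sum_{k=1}^d(-2\pi i)^{-k}\sum_{\Phi:\ \xi\perp F_k}\vol(F_k)\,\rho_k(\scal{\xi,\eta_1},\dots,\scal{\xi,\eta_k}).
\]
\end{lemma}

\begin{proof}
Let $\xi_F$ be the projection of $\xi$ onto the linear space parallel to a face $F$. If $\xi_F=0$, then $\int_Fe(-\scal{\xi,x})\,dx=\vol(F)$, because $F$ contains a lattice point. Otherwise the divergence theorem gives
\[
\int_Fe(-\scal{\xi,x})\,dx=\frac{-1}{2\pi i}\sum_{F'}\frac{\scal{\xi,\eta_{F'}}}{\norm{\xi_F}^2}\int_{F'}e(-\scal{\xi,x})\,dx,
\]
where $F'$ runs over the facets of $F$, with outer unit normals $\eta_{F'}$. We iterate, starting from $F=P$. A chain stops at the first $k$ with $\xi\perp F_k$. Then $\xi=\sum_{j\le k}y_j\eta_j$ with $y_k\neq0$, and $\norm{\xi_{F_{j-1}}}^2=y_j^2+\dots+y_k^2$.
\end{proof}

\section{Gauss sums and sums over spheres}

\begin{prop}\label{sufficient}
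If $S_X(N)=0$ for all $N\ge1$ and all $X\in\{X_1,X_2,2\ZZ^d\}$, then \eqref{formula} holds for all $n$.
\end{prop}

\begin{proof}
Let $\phi_\eps(x)=\eps^{-d/2}e^{-\pi\norm x^2/\eps}$. As $\eps\to0$ we have $1_P*\phi_\eps\to\omega_P$ pointwise \cite[Lemma 1]{DLR}, with uniformly Gaussian decay at infinity. Poisson summation on each residue class modulo $n$ gives
\[
G_P(n)=\lim_{\eps\to0}\sum_{\xi\in\ZZ^d}\widehat P(\xi)e^{-\pi\eps\norm\xi^2}\Gamma_n(\xi),\qquad
\Gamma_n(\xi)=\sum_{x\bmod n}e\Big(\frac{\norm x^2+\scal{\xi,x}}n\Big).
\]
The term $\xi=0$ equals $\vol(P)G(n)^d$.

If $n$ is odd, completing the square shows that $\Gamma_n(\xi)$ depends only on $\norm\xi^2$. If $n$ is even, the substitution $x_j\mapsto x_j+n/2$ shows that $\Gamma_n(\xi)=0$ unless $\xi\equiv(n/2)\one\pmod2$. For such $\xi$,
\[
\Gamma_n(\xi)=e\Big(-\frac{\norm\xi^2}{4n}\Big)\sum_{x\bmod n}e\Big(\frac{\norm{x+\xi/2}^2}n\Big),
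\]
and the last sum depends only on $\xi\bmod2$. In every case $\Gamma_n$ is a function of $\norm\xi^2$ times the indicator function of one of the three sets $X$. Hence the terms $\xi\neq0$ cancel sphere by sphere.
\end{proof}

For the opposite direction we need an estimate for the discrete Fourier coefficients
\[
c_n(\xi)=n^{-d}\sum_{x\in\ZZ^d}\omega_{nP}(x)\,e(-\scal{\xi,x}/n),\qquad\xi\in Q_n:=\ZZ^d\cap(-n/2,n/2]^d.
\]
These are Riemann sums, so $c_n(\xi)\to\widehat P(\xi)$ for each fixed $\xi$.

\begin{lemma}\label{tail}
Fix $N\in\ZZ$ and $m\in\{1,2\}$, and let $n=mp$ with $p$ prime. Then
\[
\lim_{p\to\infty}\sum_{\substack{\xi\in Q_n,\ \norm\xi^2\ne N\\ \norm\xi^2\equiv N\bmod p}}|c_n(\xi)|=0.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $P$ and $N$. A line parallel to the $j$th axis meets $nP$, if at all, in a segment on whose relative interior $\omega_{nP}$ is constant. Summing a geometric series on each of $O(n^{d-1})$ such lines, with $|\xi_j|$ maximal, we get
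\begin{equation}\label{crude}
c_n(\xi)\ll\norm\xi^{-1}\qquad(0\ne\xi\in Q_n).
\end{equation}
We claim also that there is a finite set $\mc U$ of nonsingular integer matrices, depending only on $P$, such that
\begin{equation}\label{product}
c_n(\xi)\ll\sum_{U\in\mc U}\prod_{j=1}^d\big(1+|(U\xi)_j|_n\big)^{-1},
\end{equation}
where $|\cdot|_n$ denotes the distance to $n\ZZ$.

By triangulating $P$, we can write $\omega_P$ as a linear combination of indicator functions of closed lattice simplices. Let $\sigma=\conv\{v_0,\dots,v_k\}$ be one of them, and put $z_i=e(-\scal{\xi,v_i}/n)$. Each integer point of the cone spanned by the $(v_i,1)$ is uniquely the sum of an integer point of their half-open parallelepiped and a nonnegative integer combination of them. Hence the sum of $e(-\scal{\xi,x}/n)$ over $n\sigma\cap\ZZ^d$ splits into $O(1)$ terms of absolute value $|h_l(z_0,\dots,z_k)|$ with $l\le n$, where $h_l$ is the complete homogeneous symmetric polynomial. For $l\le n+d-k$ we have
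\begin{equation}\label{trees}
h_l(z_0,\dots,z_k)\ll n^k\sum_\tau\prod_{ij\in\tau}(1+n|z_i-z_j|)^{-1},
\end{equation}
where $\tau$ runs over the trees on $\{0,\dots,k\}$. Indeed, if $n|z_i-z_j|\le1$ for all $i,j$, this is the trivial bound. If $n|z_i-z_j|>1$ for some pair, use induction on $k$ and the identity
\[
(z_i-z_j)h_l(z_0,\dots,z_k)=h_{l+1}(z_0,\dots,\widehat{z_j},\dots,z_k)-h_{l+1}(z_0,\dots,\widehat{z_i},\dots,z_k),
\]
attaching the omitted index to each tree by the edge $ij$.

Now $n|z_i-z_j|\ge|\scal{\xi,v_i-v_j}|_n$, and the vectors $v_i-v_j$ with $ij\in\tau$ are linearly independent. Complete them by $d-k$ coordinate vectors to the rows of a nonsingular matrix $U$. Each of the $d-k$ new factors in \eqref{product} is at least $1/n$, so \eqref{product} follows from \eqref{trees}.

Let $p$ be large. The vectors $\xi$ in the lemma satisfy $\norm\xi^2\ge p-|N|$, so $c_n(\xi)\ll p^{-1/2}$ by \eqref{crude}. For $U\in\mc U$, let $\kappa\in Q_n$ be the reduction of $U\xi$ modulo $n$. Each $\kappa$ arises from $O(1)$ vectors $\xi$. Put $Y=p^{1/(4d)}$. There are $O(Y^d)$ vectors $\xi$ for which $\max_j|\kappa_j|\le Y$ for some $U$, and they contribute $O(p^{-1/4})$.

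For the remaining $\xi$ we use \eqref{product}. We have $\norm{U^{-1}\kappa}^2\equiv N\pmod p$. The left side is a fixed positive definite rational form in $\kappa$, so for large $p$ its coefficients are $p$-integral and its diagonal coefficients are units modulo $p$. Thus any $d-1$ coordinates of $\kappa$ leave at most $2m$ choices for the remaining one. Applying this to a coordinate with $|\kappa_j|>Y$, we get a contribution $O(Y^{-1}(\log p)^{d-1})$.
\end{proof}

\begin{prop}\label{necessary}
Let $m\in\{1,2\}$. If \eqref{formula} holds at $n=mp$ for infinitely many primes $p$, then $S_{X_m}(N)=0$ for all $N\ge1$.
\end{prop}

\begin{proof}
The finitely many values of $\omega_P$ generate a field $K$. As $K$ is finitely generated, its algebraic elements form a number field $K_0$. Let $p$ be one of the given primes, odd and unramified in $K_0$. Since $p$ is totally ramified in $\QQ(e(1/n))=\QQ(e(1/p))$, this field meets $K_0$ in $\QQ$. Hence the $n$th cyclotomic polynomial is irreducible over $K$.

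For $x\in(\ZZ/n\ZZ)^d$ put $f(x)=\sum_{x'\equiv x}\omega_{nP}(x')-\vol(P)\in K$. Then \eqref{formula} says that
\[
\sum_{x\bmod n}f(x)\,e(t\norm x^2/n)=0
\]
for $t=1$. By irreducibility, the same holds for all $t$ coprime to $n$. Write $f(x)=\sum_{\xi\in Q_n}\widehat f(\xi)e(\scal{\xi,x}/n)$, so that $\widehat f(\xi)=c_n(\xi)$ for $\xi\ne0$. By the Chinese remainder theorem and completing the square,
\[
\sum_{x\bmod n}e\Big(\frac{t\norm x^2+\scal{\xi,x}}n\Big)=C_t\,1_{X_m}(\xi)\,e\Big(\frac{t'\norm\xi^2}p\Big),
\]
where $C_t\ne0$ is independent of $\xi$ and $4mtt'\equiv-1\pmod p$. As $t$ varies, $t'$ runs over all nonzero residues modulo $p$. Therefore the function
\[
R(N)=\sum_{\substack{\xi\in Q_n\cap X_m\\ \norm\xi^2\equiv N\bmod p}}\widehat f(\xi)
\]
on $\ZZ/p\ZZ$ is orthogonal to every nontrivial additive character, and so is constant. Fix $N\ge1$ and let $p\to\infty$. Lemma \ref{tail} gives $R(N)\to S_{X_m}(N)$ and $R(-1)\to0$.
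\end{proof}

\section{Flags of faces of a polytope}

In this section $X$ is one of $X_1$, $X_2$, $2\ZZ^d$. Summing Lemma \ref{stokes} over a sphere, and using that $\rho_k$ is odd in each variable, we obtain
\begin{equation}\label{spheres}
S_X(N)=\sum_{k=1}^d(-2\pi i)^{-k}S_{X,k}(N),\qquad S_{X,k}(N)=\sum_{\substack{y\in(0,\infty)^k\\ \norm y^2=N}}H^X_k(y)\rho_k(y).
\end{equation}
We have $H_k^X\equiv0$ for odd $k$, since $X=-X$. Also $H_d^X\equiv0$, since the two endpoints of an edge give opposite vectors $\eta_d$.

Each normal in a flag has the form $\eta_j=\nu_j/\sqrt{b_j}$ with $\nu_j\in\ZZ^d$ and $b_j=\norm{\nu_j}^2$. The function $1_X(\sum y_j\eta_j)$ is supported on $\prod_jb_j^{-1/2}\ZZ$ and has period $2\sqrt{b_j}$ in $y_j$. Hence $H_k^X$ is a finite linear combination of products of one-variable functions of the form
\begin{equation}\label{psi}
y\mapsto1_A(y)-1_A(-y),\qquad A=b^{-1/2}(r+2b\ZZ),\quad b,r\in\ZZ,\ b\ge1.
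\end{equation}
This justifies the remark following Theorem \ref{main}.

Let $K$ now be a number field containing all the $\sqrt{b_j}$ and the volumes of all faces. Let $V$ be the $K$-span of the finitely many functions \eqref{psi} that occur, and let $\psi_1,\psi_2,\dots$ be a basis of $V$. For a word $\beta=i_1\cdots i_k$ define the formal series
\[
I_\beta=\sum_{y\in(0,\infty)^k}\psi_{i_1}(y_1)\cdots\psi_{i_k}(y_k)\rho_k(y)\,q^{\norm y^2},\qquad I_\emptyset=1.
\]
These lie in $K[[q^{1/M}]]$ for a suitable integer $M$. With $D=q\,d/dq$ we have
\begin{equation}\label{iterated}
DI_{i\beta}=\theta_{\psi_i}I_\beta,\qquad\text{where }\ \theta_\psi=\sum_{y>0}\psi(y)\,y\,q^{y^2}.
\end{equation}
So the $I_\beta$ are iterated integrals of unary theta series. The minimal relation argument in the next proof is that of Deneufch\^atel, Duchamp, Minh and Solomon \cite{DDMS}. Matthes \cite{Mat} applied it, over a similar field of series, to iterated integrals of Eisenstein series.

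\begin{lemma}\label{independent}
The series $I_\beta$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Let $\mc F$ be the set of Laurent series in $q^{1/M}$ whose coefficients all lie in $\mc O_K[1/h]$ for some integer $h\ge1$ depending on the series. This is a field, it is stable under $D$, it contains every $\theta_\psi$, and the kernel of $D$ on it is $K$.

We first show that $\theta_\psi\notin D\mc F$ for $0\ne\psi\in V$. Choose $y_0>0$ with $\psi(y_0)\ne0$. Each function \eqref{psi} is periodic on $y_0\ZZ$; it is zero there if $y_0\sqrt b$ is irrational. So there is an integer $T\ge1$ with $\psi((1+Tj)y_0)=\psi(y_0)$ for all $j\geq0$. An antiderivative of $\theta_\psi$ therefore has all the numbers $\psi(y_0)/((1+Tj)y_0)$ among its coefficients. Every prime not dividing $T$ divides some $1+Tj$, so this antiderivative is not in $\mc F$.

Suppose now that $\sum c_\beta I_\beta=0$ is a nontrivial finite relation over $\mc F$. Choose it so that the greatest length $k$ of a word that occurs is minimal, and then so that the number of words of length $k$ is minimal. Clearly $k\ge1$, and we may assume that $c_{i_0\beta_0}=1$ for some word $i_0\beta_0$ of length $k$. By \eqref{iterated},
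\[
\sum_\beta\Big(Dc_\beta+\sum_ic_{i\beta}\theta_{\psi_i}\Big)I_\beta=0,
\]
and by minimality all coefficients here vanish. The words of length $k$ show that $c_{i\beta_0}\in K$ for all $i$. The word $\beta_0$ then gives $-Dc_{\beta_0}=\theta_\psi$ with $\psi=\sum_ic_{i\beta_0}\psi_i\ne0$, a contradiction.
\end{proof}

\begin{prop}\label{flags}
We have $S_X(N)=0$ for all $N\ge1$ if and only if $H_k^X\equiv0$ for all even $k$ with $2\le k<d$.
\end{prop}

\begin{proof}
Sufficiency follows from \eqref{spheres}. Conversely, suppose that all $S_X(N)$ vanish. The numbers $S_{X,k}(N)$ are algebraic and $\pi$ is transcendental, so they all vanish as well. Write $H_k^X(y)=\sum_\beta c_\beta\psi_{i_1}(y_1)\cdots\psi_{i_k}(y_k)$ with $c_\beta\in K$. Then $\sum_\beta c_\beta I_\beta=\sum_NS_{X,k}(N)q^N=0$, so all $c_\beta$ are zero by Lemma \ref{independent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
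Clearly (a) implies (b). For each $m$ separately, (b) implies (c) by Proposition \ref{necessary}, and (c) is equivalent to (d) by Proposition \ref{flags}. Since $H_k^{2\ZZ^d}(y)=H_k^{X_1}(y/2)$, Proposition \ref{flags} also shows that $S_{X_1}\equiv0$ implies $S_{2\ZZ^d}\equiv0$, as functions of $N\ge1$. Hence (c) implies (a) by Proposition \ref{sufficient}.

Finally, let $d\le4$ and suppose that $S_{X_1}\equiv0$. If $N\not\equiv d\pmod4$, the sum $S_{X_2}(N)$ is empty. If $N\equiv d\pmod4$, each integer vector of squared length $N$ lies in $X_2$ or in $2\ZZ^d$. Thus $S_{X_2}(N)=S_{X_1}(N)-S_{2\ZZ^d}(N)=0$.
\end{proof}

\section{A converse for $3$-dimensional polytopes}

Let $d=3$. For a primitive vector $u$ with $\norm u^2=a$, put $\Lambda_u=\ZZ^3\cap u^\perp$. This lattice has covolume $\sqrt a$. Its dual $\Lambda_u^*$ is the orthogonal projection of $\ZZ^3$ onto $u^\perp$, and $\Lambda_u^*/\Lambda_u\cong\ZZ/a\ZZ$. Note also that $4\nmid a$.

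For a flag of type $(a,b,r)$ we have $\eta_1=\nu/\sqrt b$ and $\eta_2=u\times\nu/\sqrt{ab}$. Since $\nu\times z=u$, the vectors $\nu,z$ form a basis of $\Lambda_u$. In the frame $(\eta_1,\eta_2)$, the lattice $\Lambda_u$ therefore becomes
\[
L(a,b,r)=b^{-1/2}\big(\ZZ\,(b,0)+\ZZ\,(r,\sqrt a)\big)\subset\RR^2.
\]
Distinct types give distinct lattices, and reflection in either axis takes $L(a,b,r)$ to $L(a,b,-r)$. Consequently
\begin{equation}\label{H2}
H_2^{X_1}=2\sum_{a,b,r}\sqrt a\,\big(\lambda_P(a,b,r)-\lambda_P(a,b,-r)\big)\,1_{L(a,b,r)}.
\end{equation}

\begin{lemma}\label{lattices}
Distinct lattices in $\RR^2$, each isometric to some $\Lambda_u$, have linearly independent indicator functions.
\end{lemma}

\begin{proof}
Suppose that $\sum c_L1_L=0$ is a nonempty finite relation with all $c_L\ne0$, and let $\sqrt{a_L}$ be the covolume of $L$. The dual of $L$ is $a_L^{-1/2}L$ rotated through a right angle. By Poisson summation, the indicator functions of the lattices $a_L^{-1/2}L$ also satisfy a relation with nonzero coefficients. Choose $L$ with $a=a_L$ maximal. It suffices to find a point of $a^{-1/2}L$ lying in none of the other lattices of this new relation.

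The entries of a Gram matrix of $L$ have no common factor, since $L^*/L$ is cyclic. If $a\not\equiv3\pmod4$, its diagonal entries cannot both be even, and we put $\delta=1$. If $a\equiv3\pmod4$, all coordinates of $u$ are odd, so $\norm x^2$ is even on $L$, and we put $\delta=2$. In both cases $\norm x^2/\delta$ is a primitive positive definite integral binary form on $L$. By Weber's theorem, every such form represents infinitely many primes \cite[Theorem 9.12]{Cox}.

Take $x\in L$ with $\norm x^2=\delta p$, where $p\nmid2a$ is prime. Suppose that $a^{-1/2}x\in a'^{-1/2}L'$, where $L'\ne L$ and $a'=a_{L'}$. Then $\delta pa'/a$ is a squared length in $L'$, hence an integer. Thus $a\mid a'$, so $a'=a$ and $x\in L'$. The vector $x$ is primitive in both lattices. In an orthonormal frame whose first axis contains $x$, they become $L(a,\delta p,r)$ and $L(a,\delta p,r')$, and integrality gives $r^2\equiv r'^2\equiv-a\pmod{\delta p}$. Hence $r'\equiv\pm r$, and $L'$ is the mirror image of $L$ in the line $\RR x$.

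Only finitely many reflections take $L$ to a given $L'$, whereas different primes give different lines. So for large $p$ the point $a^{-1/2}x$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Theorem \ref{main}, the formula holds for all $n$ if and only if $H_2^{X_1}\equiv0$. By \eqref{H2} and Lemma \ref{lattices}, this is equivalent to \eqref{balance}.
\end{proof}

To compare \eqref{balance} with multi-tiling, we sum Lemma \ref{stokes} over an orbit. The terms with odd $k$ cancel because $-I\in\mc W$. For nonzero $\xi\in\ZZ^3$ this gives
\begin{equation}\label{orbit}
\sum_{w\in\mc W}\widehat P(w\xi)=-\frac1{4\pi^2}\sum_{(F,E)}\ell\sqrt a\,J_\xi(\eta_1,\eta_2),
\end{equation}
where $J_\xi(\eta_1,\eta_2)$ is the sum of $\rho_2(\scal{w\xi,\eta_1},\scal{w\xi,\eta_2})$ over those $w\in\mc W$ for which $w\xi$ lies in the span of $\eta_1,\eta_2$. It is odd in $\eta_2$, and it is unchanged when an element of $\mc W$ is applied to the frame. We also need the following instance of the usual gluing of lattices.

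\begin{lemma}\label{glue}
Let $u,u'$ be primitive, with $\norm u^2=\norm{u'}^2=a$. If $a$ has at most one odd prime divisor, then every linear isometry $g$ of $\Lambda_u$ onto $\Lambda_{u'}$ extends to an element of $\mc W$.
\end{lemma}

\begin{proof}
Choose $x\in\ZZ^3$ with $\scal{x,u}=1$, and write $x=\bar x+u/a$ with $\bar x\in\Lambda_u^*$. Since $g\bar x\in\Lambda_{u'}^*$, there is an integer $t$ with $x'=g\bar x+tu'/a\in\ZZ^3$. Now $(t^2-1)/a=\norm{x'}^2-\norm x^2$ is an integer. The hypothesis and $4\nmid a$ give $t\equiv\pm1\pmod a$. After adding a multiple of $u'$ to $x'$, we may assume that $t=\pm1$.

Extend $g$ to an orthogonal map by $gu=tu'$. Then $gx=x'$. As $\ZZ^3=\Lambda_u+\ZZ x$, the matrix of $g$ is integral, so $g\in\mc W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Theorems \ref{main} and \ref{three}, $P$ satisfies \eqref{balance}.

(i) For a lattice $L\subset\RR^2$, let $\varphi(L)$ be the mean of the arguments of its shortest nonzero vectors, computed in the $\QQ$-vector space $\RR/\pi\QQ$. Then $\varphi(L(a,b,-r))=-\varphi(L(a,b,r))$.

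Consider the two flags on an edge $E$ with dihedral angle $\theta_E$, measured in radians. A vector with argument $\gamma$ in the frame of one flag has argument $\pi-\theta_E-\gamma$ in the frame of the other. So the two corresponding values of $\varphi$ add up to $-\theta_E$. For each $a$, it follows from \eqref{balance} that
\[
\sum_{E:\ \norm{u_E}^2=a}\ell_E\theta_E=-\sum_{b,r}\lambda_P(a,b,r)\,\varphi(L(a,b,r))=0\quad\text{in }\RR/\pi\QQ.
\]
Hence the Dehn invariant $\sum_E\ell_E\norm{u_E}\otimes\theta_E\in\RR\otimes_\QQ\RR/\pi\QQ$ is zero. By Sydler's theorem \cite{Syd}, polytopes in $\RR^3$ with equal volumes and equal Dehn invariants are scissors congruent.

(ii) Take two flags, possibly equal, of types $(a,b,r)$ and $(a,b,\pm r)$. The map $\eta_1\mapsto\eta_1'$, $\eta_2\mapsto\pm\eta_2'$ carries $\Lambda_u$ onto $\Lambda_{u'}$, so by Lemma \ref{glue} it extends to an element of $\mc W$. Thus $J_\xi$ depends only on the type of the flag, and changes sign when $r$ does. By \eqref{balance} the sum \eqref{orbit} vanishes, and Lemma \ref{tiling} applies.
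\end{proof}

\section{Tetrahedra that do not multi-tile}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $t=3s+1$, and name the vertices of $T_s$ as follows:
\[
O=0,\qquad A=7t\one,\qquad B=(4,2,1)+7s\one,\qquad C=-(1,4,2)-7s\one.
\]
Then
\[
A-B=(3,5,6)+14s\one,\qquad B-C=(5,6,3)+14s\one,\qquad A-C=(8,11,9)+28s\one.
\]
These three vectors, as well as $B$ and $C$, have two coordinates differing by $1$ and so are primitive. Moreover $\norm B=\norm C$ and $\norm{A-B}=\norm{B-C}$. Put
\begin{gather*}
\nu_1=(-1,3,-2),\qquad\nu_2=(-2,-1,3),\qquad\nu_0=-\nu_1-\nu_2,\\
\nu_3=(0,1,-2)+s(\nu_1-\nu_2),\qquad\nu_4=t\nu_0-\nu_3.
\end{gather*}
Direct computation gives
\[
\nu_1\times\nu_2=7\cdot\one,\quad\nu_3\times\nu_1=B,\quad\nu_3\times\nu_2=-C,\quad\nu_4\times\nu_1=A-B,\quad\nu_4\times\nu_2=C-A,
\]
and
\[
\scal{\nu_1,C}=\scal{\nu_2,B}=-7,\qquad\scal{\nu_3,A}=\scal{\nu_4,-A}=-7t.
\]
So $\nu_1,\dots,\nu_4$ are the primitive outer normals of the facets $OAB$, $OCA$, $OBC$, $ACB$. Since $A\times B=7t\nu_1$, these four coherently oriented triangles are counterclockwise, and $\vol(T_s)=49t/6$.

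The following table lists all twelve flags. Each entry gives the oriented edge, a vector $z$ with $\nu\times z=u$, and the number $r=\scal{\nu,z}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|lll}
\nu&\multicolumn{3}{c}{\text{edge}:\ z,\ r}\\ \hline
\nu_1&OA:\ (0,-1,1),\ -5\quad&AB:\ \nu_4,\ -14t\quad&BO:\ \nu_3,\ 7t\\
\nu_2&OC:\ \nu_3,\ -7t&CA:\ \nu_4,\ 0&AO:\ (-1,0,1),\ 5\\
\nu_3&OB:\ \nu_1,\ 7t&BC:\ \nu_0,\ 0&CO:\ \nu_2,\ -7t\\
\nu_4&AC:\ \nu_2,\ 0&CB:\ \nu_0,\ 14t&BA:\ \nu_1,\ -14t
\end{array}
\]
As $\norm{\nu_1}^2=\norm{\nu_2}^2=14$, the six flags $AB$, $BO$, $OC$, $CA$, $BC$, $AC$ satisfy $r\equiv-r\pmod b$. The other six form the pairs
\[
\{OA,AO\},\qquad\{OB,CO\},\qquad\{CB,BA\}.
\]
Within each pair, $a$, $b$ and $\ell$ agree and the values of $r$ are opposite. So \eqref{balance} holds, and $T_s$ satisfies \eqref{formula} for all $n$ by Theorem \ref{three}.

Next we show that $T_s$ does not multi-tile. The vector $u=A-C$ is longer than the primitive vectors along the other five edges, and its coordinates are positive and distinct. Hence, for $w\in\mc W$ and a primitive edge vector $u'$, the vector $w^{-1}u'$ is parallel to $u$ only if $u'=\pm u$ and $w=\pm I$. By avoiding finitely many lines, we can therefore choose $\xi\in\Lambda_u$ with two properties:
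\begin{itemize}
\item $w\xi$ is orthogonal to an edge only when that edge is $AC$ and $w=\pm I$;
\item the coordinates $y_1,y_2$ of $\xi$ in the orthonormal frame $(\nu_2/\norm{\nu_2},\nu_4/\norm{\nu_4})$ are both nonzero.
\end{itemize}
The dihedral angle at $AC$ is a right angle, so the two flags on this edge have this frame and its reversal as their frames. By \eqref{orbit},
\[
\sum_{w\in\mc W}\widehat{T_s}(w\xi)=-\frac{\norm u}{2\pi^2}\big(\rho_2(y_1,y_2)+\rho_2(y_2,y_1)\big)=-\frac{\norm u}{2\pi^2y_1y_2}\ne0,
\]
and $T_s$ does not multi-tile, by Lemma \ref{tiling}.

Finally, let $d>3$ and $P=T_s\times[0,1]^{d-3}$. For $(\xi',\xi'')\in\ZZ^3\times\ZZ^{d-3}$, the value $\widehat P(\xi',\xi'')$ equals $\widehat{T_s}(\xi')$ if $\xi''=0$, and is zero otherwise. So $P$ has the same sums $S_{X_1}(N)$ as $T_s$, and $\widehat P$ vanishes on $X_2$. By Theorem \ref{main}, $P$ satisfies \eqref{formula} for all $n$. With $\xi$ as above, the sum of $\widehat P$ over the orbit of $(\xi,0)$ equals the sum of $\widehat{T_s}$ over the orbit of $\xi$, which is nonzero. Hence $P$ does not multi-tile.
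\end{proof}

\begin{rem}
The shape of $T_s$ is classical. The vectors $A-B$, $B-C$, $C+A$ are cyclic permutations of each other, so $\conv\{A,B,C,-A\}$ is a Hill tetrahedron, and $T_s$ is one of its two congruent halves (see \cite{Gol}). What matters is its position relative to $\ZZ^3$. The two halves are exchanged by the half-turn about $\nu_0=(3,-2,-1)$, which does not belong to $\mc W$. The shortest edges of $T_0$ have squared length $21$, the least value for a primitive vector that is not covered by Lemma \ref{glue}.
\end{rem}

Theorem \ref{three} decides the Gauss sum formula for any given tetrahedron, but we have not listed all tetrahedra that satisfy it. In particular, we leave the following open.

\begin{qu}
Is $49/6$ the least volume of a lattice tetrahedron that satisfies \eqref{formula} for all $n$ and does not multi-tile?
\end{qu}

\end{document}
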